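\documentclass[12pt,a4paper]{report}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newcommand{\der}{\mathrm{d}}
\newcommand{\nc}{N_\mathrm{c}}
\newcommand{\nf}{n_\mathrm{f}}
\newcommand{\as}{\alpha_s}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\GN}{G_\text{NLO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sym}{Sym}

\title{JIMWLK evolution at next to leading order\\ as a Langevin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

In this work the JIMWLK equation, which gives the energy dependence of Wilson
line correlators in the Color Glass Condensate, is written as a Langevin
equation at complete next to leading order (NLO) accuracy. The existing
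Langevin equations contain only running coupling or collinear corrections. The
full NLO Hamiltonian is of third order in derivatives, and it has been thought
to have no Langevin form.

It is shown that this obstacle disappears when the equation is given a memory
in rapidity. Three terms are added to the leading order equation: a commutator
of the Gaussian noises at two rapidities, a noise for quark pairs, and a
correction to the emission kernel. All of them are obtained in closed form.
Together they reproduce the NLO Hamiltonian for all color singlet operators, at
finite $\nc$, with massless quarks and in the standard rapidity scheme. The
accuracy of the stochastic process is proved on a finite transverse lattice,
and its generator is matched to the Hamiltonian analytically in the continuum.

The Wilson lines stay unitary and all probabilities are positive. The dipole
amplitude and the dipole gluon distribution are therefore non-negative at any
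rapidity and coupling, in contrast to the solution of the truncated NLO
Balitsky-Kovchegov equation.

\chapter{Introduction}

At high energy Quantum Chromodynamics can be described using the Color Glass
Condensate (CGC) effective theory. A fast parton that crosses a proton or a
nucleus is only rotated in color space, and cross sections are given by
correlators of the Wilson lines that describe this rotation. The energy
dependence of the correlators follows from the JIMWLK equation~\cite{JIMWLK}.
For the two point function at large $\nc$ it reduces to the Balitsky-Kovchegov
(BK) equation~\cite{BK}.

In Ref.~\cite{Thesis} this framework was applied to deep inelastic scattering,
diffraction and particle production at leading order (LO), and two steps towards
NLO evolution were taken. First, a running coupling was included in the Langevin
form of the JIMWLK equation~\cite{LM12}. Second, the NLO BK equation~\cite{BC07}
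was solved numerically, and the dipole amplitude was found to turn
negative~\cite{LM15}. The first equation defines a probability distribution for
the Wilson lines, but it is not accurate at NLO. The second is accurate at NLO,
but it has no probability interpretation.

For the dipole much progress has been made since. The NLO BK equation can be
stabilized by resumming transverse logarithms~\cite{Beuf,IMMST,LM16} or by a
change of scheme~\cite{BCKM}, and finite-$\nc$ corrections have been studied in
the Gaussian approximation~\cite{LMR}. For general correlators the NLO
Hamiltonian is known~\cite{BC13,KLM,KLMconf,LuMu}, but it has not been brought
to a form that can be sampled. Hatta and Iancu~\cite{HI} included the collinear
logarithms in a Langevin equation. Lublinsky and Mulian~\cite{LuMu} suggested
that the light cone wave function could be a starting point for a stochastic
formulation of the full NLO evolution. On the other hand, Altinoluk, Beuf,
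Lublinsky and Skokov~\cite{ABLS} showed that the running coupling kernels of
Refs.~\cite{Bal06,KW} are not positive semidefinite, and a related loss of
positivity was recently found for the truncated NLO BFKL equation~\cite{Pry}.
The lack of a Langevin form at NLO is one of the motivations given for solving
the JIMWLK equation on a quantum computer~\cite{QC}.

In this work we construct a Langevin equation that has both a probability
interpretation and complete NLO accuracy. In Chapter~\ref{ch:evol} we summarize
the evolution equations and write the NLO Hamiltonian in a convenient form. The
Langevin equation is presented in Chapter~\ref{ch:langevin}, where we also
derive the equation satisfied by its correlators. In Chapter~\ref{ch:match} this
is shown to be the NLO JIMWLK equation. The consequences for the dipole
amplitude are discussed in Chapter~\ref{ch:dipole}, and we conclude in
Chapter~\ref{ch:outlook}.

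\chapter{High energy evolution equations}
\label{ch:evol}

\section{The JIMWLK equation}
\label{sec:lo}

Let us first fix the notation. The rapidity is $\eta$, and $\kappa=\as/\pi^2$.
The transverse coordinates of the Wilson lines in an observable are $x,y,w$, and
those of the emitted partons are $z,z'$. We write $\int_z=\int\der^2z$ and
\begin{equation}
 X=x-z,\quad X'=x-z',\quad Z=z-z',\quad r=x-y,\quad
 K^i_x=\frac{X_i}{X^2},\quad K'^i_x=\frac{X'_i}{X'^2},
\end{equation}
and similarly for $y$ and $w$. A square such as $Z^2$ always denotes the squared
length. The fundamental Wilson line is $V_x$ and the adjoint one is
$U_x^{ab}=2\tr(V_x^\dagger t^aV_xt^b)$, with $U\equiv U_z$ and $U'\equiv U_{z'}$.
For color vectors we use $(n\times m)^c=f^{abc}n^am^b$ and an orthonormal basis
$e_a$, so that $e_a\times(e_a\times m)=-\nc m$.

The left and right rotations are generated by the real vector fields
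$L^a_xV_y=i\delta_{xy}t^aV_x$ and $R^a_xV_y=i\delta_{xy}V_xt^a$, where
$\delta_{xy}=\delta^{(2)}(x-y)$. These are $iJ_L$ and $iJ_R$ of Ref.~\cite{KLM}.
They satisfy $[L,R]=0$ and
\begin{align}
 [n\cdot L_x,m\cdot L_y]&=\delta_{xy}(n\times m)\cdot L_x, &
 [n\cdot R_x,m\cdot R_y]&=-\delta_{xy}(n\times m)\cdot R_x, \label{eq:algebra}\\
 (n\cdot L_x)\,U_ym&=-\delta_{xy}\,n\times U_ym, &
 (n\cdot R_x)\,U_ym&=-\delta_{xy}\,U_y(n\times m). \label{eq:actU}
\end{align}
In operator products and commutators the Wilson lines in the coefficients stand
to the left and are not differentiated. When such a derivative is needed, it is
written explicitly. The symmetrized products of two and three operators are
denoted by $\circ$ and $\sym$.

The gluon emission operator and the LO evolution equation are
\begin{gather}
 Q^a_i(z)=\int_xK_x^i\,q^a_x,\qquad q_x^a=(Ue_a)\cdot L_x-R_x^a,\\
 \frac{\der}{\der\eta}\langle O\rangle=\kappa\langle G_1O\rangle,\qquad
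 G_1=\frac12\int_zQ^a_i(z)Q^a_i(z). \label{eq:lo}
\end{gather}
A prime on $Q$ or $q$ means that $z$ is replaced by $z'$. Equation~\eqref{eq:lo}
is equivalent to a random walk~\cite{Langevin}. Up to the sign of the noise, the
form of it used in Refs.~\cite{Thesis,LM12} is
\begin{equation}
 V_x(\eta+\der\eta)=e^{i\,\der\eta\,\tilde\A_x}\;V_x(\eta)\;e^{-i\,\der\eta\,\A_x}.
 \label{eq:step}
\end{equation}
Here $\A_x=\sqrt\kappa\int_zK_x^i\,\xi_i(\eta,z)$, the Gaussian noise
$\xi_i=\xi_i^at^a$ has the correlator
\begin{equation}
 \langle\xi_i^a(\eta,z)\xi_j^b(\eta',z')\rangle
 =\delta^{ab}\delta_{ij}\delta_{zz'}\delta(\eta-\eta'),
\end{equation}
and $\tilde\A_x$ is obtained from $\A_x$ by replacing $\xi$ with
$V_z\xi V_z^\dagger$.

We consider color singlet observables, which are annihilated by $\int_xL_x^a$ and
$\int_xR_x^a$. The following simplification is used many times. Any linear
combination of $L_x\cdot L_y$, $R_x\cdot R_y$ and
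$M^{ab}(L^a_xR^b_y+L^a_yR^b_x)$, with $M$ independent of $x$ and $y$, annihilates
singlets when it is integrated over $y$. This is because the total charge can be
moved to the right, as $f^{aab}=0$. Terms that depend on only one of the points
$x$ and $y$ can thus be dropped from the kernel of such an operator. Equality up
to these terms is denoted by $\simeq$.

\section{The JIMWLK equation at next to leading order}
\label{sec:nlo}

At NLO the operator $\kappa^2\GN=-H_\text{NLO}$ is added to $\kappa G_1$. We take
it from Eqs.~(2.9)--(2.17) of Ref.~\cite{KLM}. In our notation
\begin{multline}
 \GN=G_\text{cub}+\int_{x,y,z}k_1\,q^a_x\circ q^a_y
 +\int_{x,y,z,z'}k_g\left[L_x\cdot\mathcal UR_y-\nc L_x\cdot UR_y\right]\\
 +\int_{x,y,z,z'}k_q\left[2\tr(V_z^\dagger t^aV_{z'}t^b)L_x^aR_y^b-L_x\cdot UR_y\right],
 \label{eq:GNLO}
\end{multline}
where $\mathcal U^{ad}=f^{abc}f^{def}U^{be}U'^{cf}$. To write the kernels we define
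\begin{gather}
 T_{ij}(w)=\frac{\delta_{ij}}{2Z^2}-\frac{Z_iK_w'^j}{Z^2}+\frac{K_w^iZ_j}{Z^2}-K_w^iK_w'^j,
 \qquad \lambda_w=\ln\frac{W^2}{W'^2}, \label{eq:T}\\
 k_0=\frac{r^2}{X^2Y^2},\qquad \beta=\frac{11}{3}\nc-\frac23\nf,\qquad
 c_0=\Big(\frac{67}{9}-\frac{\pi^2}{3}\Big)\nc-\frac{10}{9}\nf .
\end{gather}
The kernels are
\begin{align}
 k_1&=-\frac{\pi}{16}\left[k_0\left(\beta\ln r^2\mu^2+c_0\right)
 +\beta\Big(\frac1{X^2}-\frac1{Y^2}\Big)\ln\frac{X^2}{Y^2}\right]
 -\frac{\nc}{2}\int_{z'}\tilde k, \label{eq:k1}\\
 k_g&=\frac{\Phi_g}{8Z^4}+\tilde k,\qquad k_q=\frac{\nf\Phi_q}{8Z^4},\\
 \tilde k&=\frac14\left(K_x^iK_y'^j-K_y^iK_x'^j\right)
 \left[\lambda_xT_{ij}(x)-\lambda_yT_{ij}(y)\right].
\end{align}
Here $\mu$ is the renormalization scale in the convention of Ref.~\cite{KLM}. With
$p_1=X^2Y'^2$, $p_2=X'^2Y^2$ and $p_3=r^2Z^2$, the two remaining functions are
\begin{align}
 \Phi_g&=\left[\frac{p_1+p_2-4p_3}{p_1-p_2}+\frac{p_3^2(p_1+p_2)}{2p_1p_2(p_1-p_2)}
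 -\frac{p_3(p_1-p_2)}{2p_1p_2}\right]\ln\frac{p_1}{p_2}-2,\\
 \Phi_q&=2-\frac{p_1+p_2-p_3}{p_1-p_2}\ln\frac{p_1}{p_2}.
\end{align}

In terms of $k_{wxy}=K_x^iK_y'^j\lambda_wT_{ij}(w)$, the part with three
derivatives reads\footnote{The purely virtual last line has the sign given in
Eq.~(2.13) of Ref.~\cite{KLMconf}. This agrees with the direct calculation in
Eq.~(18) of Ref.~\cite{BC13} and with Eq.~(3.22) of Ref.~\cite{KLM}. In
Eq.~(2.10) of Ref.~\cite{KLM} the same bracket is printed with the opposite sign.}
\begin{align}
 G_\text{cub}=\int_{w,x,y,z,z'}\Big\{
 &-\tfrac12k_{wxy}\left[(U^TL_x\times U'^TL_y)\cdot R_w-(UR_x\times U'R_y)\cdot L_w\right]
 \nonumber\\
 &-\tfrac12(k_{ywx}-k_{xwy})\left[(L_x\times L_y)\cdot UR_w-(R_x\times R_y)\cdot U^TL_w\right]
 \nonumber\\
 &+\tfrac16(k_{wxy}+k_{ywx}-k_{xwy})\left[(L_x\times L_y)\cdot L_w-(R_x\times R_y)\cdot R_w\right]\Big\}.
 \label{eq:cubic}
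\end{align}
The coordinates $z$ and $z'$ are integrated over the same region. We can
therefore use the \emph{exchange} $(z,i,a)\leftrightarrow(z',j,b)$, under which
$T_{ij}$ is even and $\lambda_w$ is odd. It turns $k_{wxy}$ into $-k_{wyx}$, so
the kernel on the last line is totally antisymmetric and every term in
Eq.~\eqref{eq:cubic} is symmetrically ordered. Let us introduce the vector field
\begin{equation}
 F_w^{ab}=(Ue_a\times U'e_b)\cdot L_w-(e_a\times e_b)\cdot R_w,
\end{equation}
which is odd under the exchange. Then
\begin{equation}
 G_\text{cub}=\frac12\int_{w,z,z'}\lambda_wT_{ij}(w)\,
 \sym\big(Q_i^a\,Q_j'^b\,F_w^{ab}\big). \label{eq:factorized}
\end{equation}
To see this, write
$Q^aQ'^bF^{ab}_w=(UQ\times U'Q')\cdot L_w-(Q\times Q')\cdot R_w$ and expand. The
terms with two, one and no adjoint Wilson lines give the three lines of
Eq.~\eqref{eq:cubic}, once the exchange is used to combine the terms linear in
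$U$ and in $U'$. This factorized structure is known from Refs.~\cite{BC13,CH}.

\section{The kernels in complex coordinates}

The kernels simplify when transverse vectors are treated as complex numbers. We
define
\begin{equation}
 \zeta_w=\frac{W}{W'}=e^{\lambda_w/2+i\phi_w},\qquad
 \lambda=\lambda_x-\lambda_y,\qquad \phi=\phi_x-\phi_y .
\end{equation}
As $W'=W+Z$, the vectors in Eq.~\eqref{eq:T} correspond to
\begin{equation}
 \frac{Z_i}{Z^2}\to\frac1{\bar Z},\qquad
 K_w^i\to\frac{1/\bar\zeta_w-1}{\bar Z},\qquad
 K_w'^i\to\frac{1-\bar\zeta_w}{\bar Z}. \label{eq:dictionary}
\end{equation}
Contracting both indices of $T_{ij}$ with $(1,i)$ now gives zero. Contracting them
with $(1,i)$ and $(1,-i)$ gives
$(1/\bar Z+1/\bar W)(1/Z-1/W')=e^{2i\phi_w}/Z^2$. Thus $2Z^2T_{ij}(w)$ is the
rotation by the angle $2\phi_w$. For any two vectors $n$ and $m$ we have
\begin{equation}
 n_iT_{ij}(w)m_j=\frac{\re(\bar n\,e^{2i\phi_w}m)}{2Z^2},\qquad
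 T(x)\cdot T(y)\equiv T_{ij}(x)T_{ij}(y)=\frac{\cos2\phi}{2Z^4}. \label{eq:rotation}
\end{equation}
The identity $XY'-X'Y=rZ$ gives $p_3=p_1+p_2-2\sqrt{p_1p_2}\cos\phi$, and
$p_1/p_2=e^\lambda$. Substituting these we get
\begin{equation}
 \Phi_g=\lambda\coth\frac\lambda2\,\cos2\phi-2\lambda\sinh\frac\lambda2\,\cos\phi-2,
 \qquad
 \Phi_q=2-\frac{\lambda\cos\phi}{\sinh(\lambda/2)}. \label{eq:Phi}
\end{equation}

\chapter{The Langevin equation at next to leading order}
\label{ch:langevin}

\section{Noise with memory}
\label{sec:equation}

A Langevin equation with white Gaussian noise, whose coefficients depend only on
the current Wilson lines, has a generator of second order. It cannot produce
$G_\text{cub}$. Equation~\eqref{eq:factorized} shows, however, that two of the
three derivatives in $G_\text{cub}$ are LO emission operators. Such a term arises
if the Wilson lines are rotated in the direction $F$ by a product of two LO
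noises. For the variance of this rotation to be finite, the two noises must be
taken at different rapidities.

We keep the step~\eqref{eq:step} and replace the LO field by
\begin{equation}
\boxed{\begin{aligned}
 \A_w={}&\sqrt\kappa\int_z\left[1+\frac{\as}{4\pi}\nu(W)\right]K_w^i\,\xi_i(\eta,z)\\
 &-i\kappa\int_0^\eta\der\tau\int_{z,z'}\Gamma_{ij}(\tau;w)
 \left[\xi_i(\eta-\tau,z),\,\xi_j(\eta,z')\right]\\
 &+\kappa\sqrt{\nf}\;t^a\sum_{h=1,2}\int_0^1\der u\int_{z,z'}\psi_h(u;w)\,
 \re\tr\left[t^a\omega_h(\eta,u,z,z')\right].
\end{aligned}}
\label{eq:main}
\end{equation}
The evolution starts at $\eta=0$ from any distribution of Wilson lines. The
integrals over two points are restricted to $|Z|>\eps$, where $\eps$ is an
ultraviolet cutoff. The noise $\xi(\eta-\tau)$ belongs to strictly earlier steps,
which is the It\^o prescription. The quark noise $\omega_h$ is independent of
$\xi$. It is a complex $\nc\times\nc$ matrix with independent Gaussian entries,
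white in all its arguments, normalized so that $\langle\omega\omega\rangle=0$ and
$\langle\omega_{mn}\omega_{mn}^*\rangle$ (no sum) is the product of delta functions.

The left field $\tilde\A_w$ is the same functional of the rotated noises
$V_z\xi V_z^\dagger$ and $V_z\omega V_{z'}^\dagger$. Each noise is rotated by the
Wilson lines \emph{at its own rapidity}. The kernels are
\begin{align}
 \Gamma_{ij}(\tau;w)&=\theta_wT_{ij}(w)-\frac{\delta_{ij}}{2Z^2(1+e^\tau)},
 \qquad\theta_w=\frac{W^2}{W^2+e^\tau W'^2}, \label{eq:Gamma}\\
 \psi_1(u;w)+i\psi_2(u;w)&=\frac1{Z^2}\left[\frac{W\bar W'}{uW^2+(1-u)W'^2}-1\right],
 \label{eq:psi}\\
 \nu(W)&=\beta\ln\frac{W^2\mu}{\eps}+c_0-\frac{\nf}{6}
 -\nc\left[(1+2\ln2)\Big(1+\ln\frac{W^2}{\eps^2}\Big)+\ln^22\right], \label{eq:nu}
\end{align}
with $\psi_1$ and $\psi_2$ real. The kernels $\Gamma$ and $\psi$ are modeled on the
two parton components of the light cone wave function~\cite{KW,LuMu}, but no
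property of that wave function is assumed below. Their $w$ independent parts
remove a power divergent global color rotation.

The main result of this work consists of the following two statements.
\begin{itemize}
\item[(A)] On any finite transverse lattice, for every smooth function $O$ of the
Wilson lines and uniformly in $\eta\ge0$,
\begin{equation}
 \frac{\der}{\der\eta}\langle O\rangle
 =\left\langle(\kappa G_1+\kappa^2G_2)\,O\right\rangle
 +\Ord\left(\kappa^3+\kappa^2e^{-\eta}\right), \label{eq:resultA}
\end{equation}
where $G_2$ is the operator given in Eq.~\eqref{eq:G2}. For bounded $\as\eta$, all
terms $(\as\eta)^n$ and $\as(\as\eta)^n$ of $\langle O\rangle$ are those generated by
$\kappa G_1+\kappa^2G_2$, and the remainder is $\Ord(\as^2)$.

\item[(B)] Let the lattice sums in $G_2$ be replaced by integrals. For every singlet
polynomial $O$ in finitely many Wilson lines, every configuration $V$ with a bounded
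gradient, and all $\nc$ and $\nf$,
\begin{equation}
 \lim_{\eps\to0}G_2\,O=\GN\,O. \label{eq:resultB}
\end{equation}
\end{itemize}
The constants in (A) may depend on $O$, $\mu$, $\eps$ and the lattice. Statement (A)
is derived in the next section and (B) in Chapter~\ref{ch:match}.

\section{Evolution of the correlators}
\label{sec:ito}

Let us put the theory on a finite lattice. The kernel $K$ is set to zero at
vanishing argument, and $\Gamma$ and $\psi$ are set to zero if $w=z$ or $w=z'$. We
use the collective indices $A=(z,i,a)$ and $B=(z',j,b)$, absorb the lattice measure
in the sums over them, and write $\xi_A\der\eta=\der b_A$ with independent Brownian
motions $b_A$. We also define
\begin{equation}
 \B^{AB}(\tau)=\int_w\Gamma_{ij}(\tau;w)F_w^{ab},\qquad
 D_B=\frac\pi4\int_w\nu(W')K_w'^j\,q_w'^b .
\end{equation}
The step~\eqref{eq:step} acts on observables as the exponential of
$\der\eta\int_w(\tilde\A^a_wL^a_w-\A^a_wR^a_w)$. The noise $\der b_B(\eta)$ thus
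multiplies the vector field
\begin{equation}
 E_B=\sqrt\kappa\,Q_B+\kappa\M_B+\kappa^{3/2}D_B,\qquad
 \M_B=\int_0^\eta\der b_A(\sigma)\,\B^{AB}(\eta-\sigma),
\end{equation}
where $U_z$ in $\B^{AB}$ is evaluated at $\sigma$ and $U_{z'}$ at $\eta$. Given the
past, the drift of an observable is $\mathcal GO$ with
\begin{equation}
 \mathcal G=\tfrac12E_BE_B+\kappa^2G_q . \label{eq:condgen}
\end{equation}
Here $G_q$ is the contribution of the quark noise, which has no memory.

The field $\M_B$ is a finite sum of smooth vector fields, each multiplied by a
memory integral $m=m(\eta)$ of the form
\begin{equation}
 m(\sigma)=\int_0^\sigma g(\eta-\sigma')\,v(V(\sigma'))\,\der b_A(\sigma'),
 \qquad 0\le\sigma\le\eta .
\end{equation}
The function $v$ is either 1 or a matrix element of $U_z$. The function $g$ is a
component of $\Gamma$, so it is smooth and $|g(\tau)|\le Ce^{-\tau}$. At fixed $\eta$
the process $m(\sigma)$ is a martingale. By the Burkholder-Davis-Gundy
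inequality~\cite{RY} each of its $L^p$ norms is bounded by $C_pe^{-(\eta-\sigma)}$.
The coefficients of the Langevin equation are smooth on a compact manifold and linear
in the memory integrals. The usual Picard iteration, stopped when these integrals
become large, therefore gives a unique solution for all $\eta$. In every $L^p$ norm
we have $\mathcal Gf=\kappa G_1f+\Ord(\kappa^{3/2})$ for smooth $f$ and $\kappa\le1$.

Applying the It\^o formula to $m(\sigma)f(V(\sigma))$ gives
\begin{equation}
 \langle mf\rangle_\eta=\int_0^\eta\der\sigma
 \left\langle g(\eta-\sigma)\,v\,E_Af+m(\sigma)\,\mathcal Gf\right\rangle_\sigma .
 \label{eq:ito}
\end{equation}
Both terms are bounded by a multiple of $\sqrt\kappa\,e^{-(\eta-\sigma)}$, and so
\begin{equation}
 \langle mf\rangle_\eta=\Ord(\sqrt\kappa). \label{eq:first}
\end{equation}
Note that $e^{\eta-\sigma}m(\sigma)$ is itself a memory integral at rapidity $\sigma$,
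with the same bound on its kernel. We can then use Eq.~\eqref{eq:first} on the right
hand side of Eq.~\eqref{eq:ito}. It shows that $\kappa\langle gv\M_Af\rangle$ and
$\kappa\langle m(\sigma)G_1f\rangle$ are both $\Ord(\kappa^{3/2}e^{-(\eta-\sigma)})$. In
the remaining term the average can be moved from $\sigma$ to $\eta$, because the
average of a smooth function changes by $\Ord(\kappa(\eta-\sigma))$. We obtain
\begin{equation}
 \langle mf\rangle_\eta=\sqrt\kappa\int_0^\eta\der\tau\,g(\tau)\,
 \langle v\,Q_Af\rangle_\eta+\Ord(\kappa^{3/2}). \label{eq:one}
\end{equation}

For two memory integrals the It\^o formula has four terms: the contraction
$\delta_{AA'}gg'vv'f$, the terms $gv\,m'E_Af$ and $g'v'\,mE_{A'}f$, and
$mm'\mathcal Gf$. By Eq.~\eqref{eq:first} the last three average to
$\Ord(\kappa e^{-(\eta-\sigma)})$. Thus
\begin{equation}
 \langle mm'f\rangle_\eta=\delta_{AA'}\int_0^\eta\der\tau\,g(\tau)g'(\tau)\,
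 \langle vv'f\rangle_\eta+\Ord(\kappa). \label{eq:two}
\end{equation}

Let us now average Eq.~\eqref{eq:condgen}. We use Eq.~\eqref{eq:one} for
$\kappa^{3/2}Q_B\circ\M_B$ and Eq.~\eqref{eq:two} for $\frac12\kappa^2\M_B\M_B$. The term
$\kappa^{5/2}D_B\circ\M_B$ is $\Ord(\kappa^3)$ by Eq.~\eqref{eq:first}. Extending the $\tau$
integrals to infinity makes an error $\Ord(\kappa^2e^{-\eta})$. The result is
Eq.~\eqref{eq:resultA} with
\begin{equation}
 G_2=(Q_A+\partial_A)\big(Q_B\circ C^{AB}\big)
 +\frac12\int_0^\infty\der\tau\,\B^{AB}\B^{AB}+Q_B\circ D_B+G_q, \label{eq:G2}
\end{equation}
where $C^{AB}=\int_0^\infty\der\tau\,\B^{AB}(\tau)$. The symbol $\partial_A$ denotes the action of
$Q_A$ on the Wilson line $U'$ in the coefficients. The Wilson line $U$ is not
differentiated, since in Eq.~\eqref{eq:one} it is part of $v$.

To count the logarithms, let $P_\eta=e^{\kappa\eta G_1}$ be the LO evolution operator. It
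belongs to a smooth diffusion on a compact manifold, so all derivatives of $P_\eta O$
stay bounded for bounded $\kappa\eta$. Apply Eq.~\eqref{eq:resultA} to
$\langle P_{\eta-\sigma}O\rangle_\sigma$ and integrate over $\sigma$. The $G_1$ term cancels, and
the errors add up to $\Ord(\kappa^3\eta+\kappa^2)=\Ord(\kappa^2)$. In particular
$\langle f\rangle_\sigma=\langle P_\sigma f\rangle_0+\Ord(\kappa)$ for any smooth $f$. Using this
once more in the $G_2$ term we get
\begin{equation}
 \langle O\rangle_\eta=\langle P_\eta O\rangle_0
 +\kappa^2\int_0^\eta\der\sigma\,\langle P_\sigma G_2P_{\eta-\sigma}O\rangle_0+\Ord(\kappa^2).
 \label{eq:NLL}
\end{equation}
The first term sums the powers $(\as\eta)^n$ and the second the powers
$\as(\as\eta)^n$. This completes the derivation of (A). The operator $P_\eta$ maps
singlets to singlets, so only the action of $G_2$ on singlets is needed.

\chapter{Comparison with the NLO Hamiltonian}
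\label{ch:match}

In this chapter we evaluate $G_2$ in the continuum at fixed $\eps$. Apart from three
convergent integrals, calculated in Sec.~\ref{sec:integrals}, we use only algebraic
identities at fixed $z$ and $z'$ and the exchange of these two points.

\section{Two gluon contribution}
\label{sec:gluon}

Integrating Eq.~\eqref{eq:Gamma} over $\tau$ gives $C^{AB}=\int_w\gamma_{ij}(w)F^{ab}_w$ with
\begin{equation}
 \gamma_{ij}(w)=\Big(\frac{\lambda_w}{2}+s_w\Big)T_{ij}(w)-\ln2\,\frac{\delta_{ij}}{2Z^2},
 \qquad s_w=\ln\Big(2\cosh\frac{\lambda_w}{2}\Big), \label{eq:gamma}
\end{equation}
where we used $\ln(1+e^{\lambda_w})=\lambda_w/2+s_w$. The first product in
Eq.~\eqref{eq:G2} is brought to symmetric order using the general identity
\begin{multline}
 Q_A(Q_B\circ C)=\sym(Q_AQ_BC)+\tfrac12[Q_A,Q_B]\circ C+\tfrac12Q_B\circ[Q_A,C]\\
 +\tfrac1{12}\big[[Q_A,Q_B],C\big]+\tfrac1{12}\big[[Q_A,C],Q_B\big]. \label{eq:weyl}
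\end{multline}
Only the part of $C^{AB}$ that is even under the exchange contributes to the first
term. This part is $\frac12\int_w\lambda_wT_{ij}F^{ab}_w$, and comparison with
Eq.~\eqref{eq:factorized} shows that
\begin{equation}
 \sym(Q_AQ_BC^{AB})=G_\text{cub}. \label{eq:cubicmatch}
\end{equation}

The commutators follow from Eq.~\eqref{eq:algebra}:
\begin{equation}
 [Q_i^a,Q_j'^b]=\int_wK_w^iK_w'^jF_w^{ab},\qquad
 [Q_i^a,F_w^{ab}]=-\nc K_w^i\,q_w'^b . \label{eq:comm}
\end{equation}
The double commutators in Eq.~\eqref{eq:weyl} vanish, because they contain
$[F_x^{ab},F_w^{ab}]$ and $[q_x'^b,q_w'^b]$, which involve the cross product of a
vector with itself. From Eq.~\eqref{eq:actU} we get
$\partial_A(U'e_b)=(Z_i/Z^2)[Ue_a\times U'e_b-U'(e_a\times e_b)]$, and therefore
\begin{align}
 \partial_AQ_j'^b&=\frac{Z_i}{Z^2}\Big[\int_wK_w'^jF_w^{ab}-f^{abc}Q_j'^c\Big], \label{eq:dQ}\\
 \partial_AF_w^{ab}&=-\frac{Z_i}{Z^2}\left[f^{abc}F_w^{ac}+\nc\,q_w'^b\right],
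\end{align}
where the second equation is summed over $a$. In $\partial_A(Q_B\circ C^{AB})$ the two
terms with an explicit $f^{abc}$ cancel each other. Collecting the rest we find
\begin{multline}
 G_2=G_\text{cub}+G_q+\int_{x,y,z,z'}\mathcal K(x,y)\,F_x^{ab}\circ F_y^{ab}\\
 +\int_{x,w,z'}K_x'^j\Big[\frac\pi4\nu(W')K_w'^j-\nc\,d_j(w)\Big]q_x'^b\circ q_w'^b ,
 \label{eq:collected}
\end{multline}
where
\begin{align}
 \mathcal K(x,y)&=\Big(\frac{K_x^i}{2}+\frac{Z_i}{Z^2}\Big)K_x'^j\,\gamma_{ij}(y)
 +\frac12\int_0^\infty\der\tau\,\Gamma_{ij}(\tau;x)\Gamma_{ij}(\tau;y), \label{eq:calK}\\
 d_j(w)&=\int_{z,\;|Z|>\eps}\Big(\frac{K_w^i}{2}+\frac{Z_i}{Z^2}\Big)\gamma_{ij}(w)
 \equiv I(W')\,K_w'^j . \label{eq:d}
\end{align}
The direction of $d_j$ is fixed by rotation and reflection symmetry. The color
structure in Eq.~\eqref{eq:collected} is
\begin{equation}
 F_x^{ab}\circ F_y^{ab}=\nc\,q_x^a\circ q_y^a
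 -\left[L_x\cdot\mathcal UR_y-\nc L_x\cdot UR_y+(x\leftrightarrow y)\right]. \label{eq:FF}
\end{equation}
It is symmetric in $x\leftrightarrow y$ and even under the exchange, so $\mathcal K$ can be
symmetrized in both. In the rest of this section $\simeq$ includes these symmetrizations.

Let us show that $\mathcal K\simeq-k_g/2$. The $w$ independent parts of $\Gamma$ and $\gamma$
can be dropped. Substituting $e^{-\tau}$ as the integration variable gives
\begin{equation}
 \int_0^\infty\der\tau\,\theta_x\theta_y
 =\frac{e^{\lambda_x}\ln(1+e^{\lambda_y})-e^{\lambda_y}\ln(1+e^{\lambda_x})}{e^{\lambda_x}-e^{\lambda_y}} .
\end{equation}
The part of this that is even under the exchange is
$\frac12(s_x+s_y)-\frac14\lambda\coth(\lambda/2)$. The second term of Eq.~\eqref{eq:calK} is thus
\begin{equation}
 \Big[\frac{s_x+s_y}{4}-\frac\lambda8\coth\frac\lambda2\Big]\,T(x)\cdot T(y). \label{eq:variance}
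\end{equation}
For the first term we write
\begin{equation}
 \Big(\frac{K_x^i}{2}+\frac{Z_i}{Z^2}\Big)K_x'^j
 =\frac{\Sigma_{ij}(x)-T_{ij}(x)}{2}+\frac{\delta_{ij}}{4Z^2},\qquad
 \Sigma_{ij}(x)=\frac{Z_iK_x'^j+K_x^iZ_j}{Z^2}. \label{eq:Sigma}
\end{equation}
The tensor $\Sigma$ is odd under the exchange, so it pairs with $\lambda_y/2$ in
Eq.~\eqref{eq:gamma}, whereas $T$ pairs with $s_y$. The first term becomes
\begin{equation}
 \frac18\left[\lambda_xT(x)\cdot\Sigma(y)+\lambda_yT(y)\cdot\Sigma(x)\right]
 -\frac{s_x+s_y}{4}\,T(x)\cdot T(y). \label{eq:cross}
\end{equation}
The logarithms $s_x$ and $s_y$, which do not appear in the Hamiltonian, cancel between
Eqs.~\eqref{eq:variance} and \eqref{eq:cross}.

To evaluate the bracket in Eq.~\eqref{eq:cross} we note that
\begin{equation}
 \Sigma_{ij}(y)+K_x^iK_y'^j-K_y^iK_x'^j
 =\Big(\frac{Z_i}{Z^2}+K_x^i\Big)K_y'^j+K_y^i\Big(\frac{Z_j}{Z^2}-K_x'^j\Big).
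\end{equation}
By Eqs.~\eqref{eq:dictionary} and \eqref{eq:rotation}, the contraction of this with
$T_{ij}(x)$ is
\begin{equation}
 \frac1{2Z^4}\re\left[\frac{1-\zeta_y}{\zeta_x}+\zeta_x\Big(\frac1{\zeta_y}-1\Big)\right]
 =\frac{\sinh(\lambda/2)\cos\phi}{Z^4}+\frac{\re(1/\zeta_x-\zeta_x)}{2Z^4}.
\end{equation}
The last term does not depend on $y$. Multiplying by $\lambda_x$ and adding the same
equation with $x\leftrightarrow y$ we obtain
\begin{equation}
 \lambda_xT(x)\cdot\Sigma(y)+\lambda_yT(y)\cdot\Sigma(x)
 \simeq\frac{\lambda\sinh(\lambda/2)\cos\phi}{Z^4}-4\tilde k .
\end{equation}
Together with Eqs.~\eqref{eq:rotation} and \eqref{eq:Phi} this gives
\begin{equation}
 \mathcal K\simeq-\frac1{16Z^4}\Big[\lambda\coth\frac\lambda2\cos2\phi
 -2\lambda\sinh\frac\lambda2\cos\phi\Big]-\frac{\tilde k}{2}\simeq-\frac{k_g}{2}.
 \label{eq:gluonmatch}
\end{equation}
By Eq.~\eqref{eq:FF} the $\mathcal K$ term of $G_2$ is then the $k_g$ term of the
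Hamiltonian~\eqref{eq:GNLO}, plus $-\frac12\nc\int k_g\,q_x^a\circ q_y^a$.

\section{Quark contribution}

The right rotation angles $\re\tr(t^a\omega)$ have the covariance $\delta^{ab}/4$, and so do
the left angles $\re\tr(t^aV_z\omega V_{z'}^\dagger)$. The covariance between a left and a
right angle is $\frac12\re\tr(V_z^\dagger t^aV_{z'}t^b)$. Hence
\begin{equation}
 G_q=\frac{\nf}{8}\int_{x,y,z,z'}\Psi\left[L_x\cdot L_y+R_x\cdot R_y
 -4\re\tr(V_z^\dagger t^aV_{z'}t^b)L_x^aR_y^b\right],
\end{equation}
where $\Psi=\sum_h\int_0^1\der u\,\psi_h(u;x)\psi_h(u;y)$. From Eq.~\eqref{eq:psi} we get
\begin{equation}
 \Psi\simeq\frac{\sqrt{p_1p_2}\cos\phi}{Z^4}\,\frac{\ln(p_1/p_2)}{p_1-p_2}
 =\frac{\lambda\cos\phi}{2Z^4\sinh(\lambda/2)}\simeq-\frac{\Phi_q}{2Z^4}.
\end{equation}
This kernel is even under the exchange, which conjugates the trace, so the real part
need not be taken. Adding and subtracting $2L_x\cdot UR_y$ in the bracket shows that
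$G_q$ is the $k_q$ term of the Hamiltonian, plus $-\frac12\int k_q\,q_x^a\circ q_y^a$.

\section{Running coupling and the one gluon kernel}
\label{sec:onegluon}

Everything in $\GN$ except the $k_1$ term has now been reproduced. What is left in
$G_2$ has the same color structure $q_x^a\circ q_y^a$. Renaming $z'\to z$ and $w\to y$ in the
last term of Eq.~\eqref{eq:collected}, its kernel is
\begin{equation}
 \hat k_1=K_x\cdot K_y\Big[\frac\pi4\nu(Y)-\nc I(Y)\Big]
 -\frac{\nc J_g+\nf J_q}{16}-\frac{\nc}{2}\int_{z'}\tilde k ,
\end{equation}
where $J_{g,q}=\int_{z',\,|Z|>\eps}\Phi_{g,q}/Z^4$. The last term already agrees with the
last term of Eq.~\eqref{eq:k1}. In Sec.~\ref{sec:integrals} we show that, up to terms
that vanish when $\eps\to0$,
\begin{align}
 \nc J_g+\nf J_q&=\pi k_0\Big[\beta\ln(k_0\eps^2)-c_0+\frac{\nf}{3}\Big], \label{eq:J}\\
 I(Y)&=-\frac\pi4\Big[(1+2\ln2)\Big(1+\ln\frac{Y^2}{\eps^2}\Big)+\ln^22\Big]. \label{eq:I}
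\end{align}
The term $\nc I$ cancels the square bracket in Eq.~\eqref{eq:nu}. Symmetrizing in
$x\leftrightarrow y$ gives
\begin{multline}
 \hat k_1+\frac{\nc}{2}\int_{z'}\tilde k
 =\frac\pi8K_x\cdot K_y\Big[\beta\ln\frac{X^2Y^2\mu^2}{\eps^2}+2c_0-\frac{\nf}{3}\Big]\\
 -\frac\pi{16}k_0\Big[\beta\ln(k_0\eps^2)-c_0+\frac{\nf}{3}\Big].
\end{multline}
Since $k_0=1/X^2+1/Y^2-2K_x\cdot K_y$, we can replace $K_x\cdot K_y$ by $-k_0/2$ wherever it
multiplies a constant. The cutoff then drops out:
\begin{equation}
 \hat k_1+\frac{\nc}{2}\int_{z'}\tilde k\simeq
 -\frac\pi{16}\Big[k_0\Big(\beta\ln\frac{k_0}{\mu^2}+c_0\Big)
 -2\beta K_x\cdot K_y\ln(X^2Y^2\mu^4)\Big]. \label{eq:k1hat}
\end{equation}
On the other hand, writing $r^2=k_0X^2Y^2$ in Eq.~\eqref{eq:k1} we have
\begin{multline}
 k_0\ln r^2\mu^2+\Big(\frac1{X^2}-\frac1{Y^2}\Big)\ln\frac{X^2}{Y^2}\\
 =k_0\ln\frac{k_0}{\mu^2}-2K_x\cdot K_y\ln(X^2Y^2\mu^4)
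 +\frac{2\ln X^2\mu^2}{X^2}+\frac{2\ln Y^2\mu^2}{Y^2}.
\end{multline}
The last two terms do not act on singlets, and we conclude that $\hat k_1\simeq k_1$.

It remains to check that the terms neglected as $\eps\to0$ also vanish after the
transverse integrations. Two kinds of terms were neglected.
\begin{itemize}
\item The region $|Z|<\eps$ was left out of the $G_\text{cub}$, $k_g$, $k_q$ and $\tilde k$
integrals of the Hamiltonian. These integrands grow at most like $1/|Z|$. For the cubic
term this follows from $\lambda_wT_{ij}=\Ord(1/|Z|)$. For the others $k_{g,q}=\Ord(1/Z^2)$,
$\tilde k=\Ord(1)$, and the color brackets in Eq.~\eqref{eq:GNLO} are $\Ord(|Z|)$.

\item Equations~\eqref{eq:J} and \eqref{eq:I} have relative corrections of order
$\eps/|X|$ and $\eps/|Y|$. Near $z=x$ they multiply $q_x$, which gives a factor
$\Ord(|X|)$ because $L_x=U_xR_x$. In the disk $|X|\lesssim\eps$ the kernels are at most
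$\Ord(1/X^2)$ up to logarithms.
\end{itemize}
Both contributions are of order $\eps$ up to logarithms. At large distances the leading
powers of the kernels multiply total color charges, which annihilate singlets, so the
integrals converge as they do in the Hamiltonian. This completes the derivation of (B).

Note that the $\beta$ term of $\nu$ replaces the factor $\sqrt{\as}$ of the LO equation by the
one loop expansion of $\as(1/W^2)/\sqrt{\as(1/\eps^2)}$. This makes Eq.~\eqref{eq:main}
independent of $\mu$ at this order. The square of this factor has the form of the
triumvirate of couplings found in Ref.~\cite{KW}, with the third scale set by the cutoff.

\section{Evaluating the transverse integrals}
\label{sec:integrals}

All three integrals can be written on a cylinder with coordinates $(t,\phi)$, with a small
disk $t^2+\phi^2<\delta^2$ removed. Let $\Delta=\cosh t-\cos\phi$ and $c=\coth t$. For $t>0$ the
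angular integrals are
\begin{equation}
 \int_0^{2\pi}\der\phi\,\frac{\cos n\phi}{\Delta^2}=\frac{2\pi e^{-nt}(n+c)}{\sinh^2t},\qquad
 \int_0^{2\pi}\der\phi\,\frac{\sin^2\phi}{\Delta^2}=2\pi(c-1).
\end{equation}
We first integrate over $|t|>\delta$, using $\der t/\sinh^2t=-\der c$. With
$\Lambda=2t=\ln\frac{c+1}{c-1}$ and $c_\delta=\coth\delta$, we need for small $\delta$
\begin{gather}
 \int_1^{c_\delta}\der c\,\Lambda=2\ell+2,\qquad
 \int_1^{c_\delta}\der c\,c^2\Lambda=c_\delta^2-\frac19+\frac23\ell,\qquad
 \int_1^\infty\frac{\der c\,\Lambda}{c+1}=\frac{\pi^2}{6},
\end{gather}
where $\ell=-\ln2\delta$. We then add the part of the strip $|t|<\delta$ that lies outside the
disk. If the integrand behaves as $(a_1t^2+a_2\phi^2)/(t^2+\phi^2)^2$ at the origin, this part is
\begin{equation}
 -\int_0^{2\pi}\der\vartheta\,(a_1\cos^2\vartheta+a_2\sin^2\vartheta)\ln|\cos\vartheta|
 =\pi\Big[(a_1+a_2)\ln2+\frac{a_2-a_1}{2}\Big]. \label{eq:disk}
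\end{equation}

For $J_g$ and $J_q$ we change the variable from $z'$ to $\chi=\zeta_x/\zeta_y=e^{t+i\phi}$, so that
$t=\lambda/2$. As $\chi=(1/Z+1/Y)/(1/Z+1/X)$, the measure and the cutoff become
\begin{equation}
 \frac{\der^2z'}{Z^4}=k_0\frac{\der^2\chi}{|1-\chi|^4}=k_0\frac{\der t\,\der\phi}{4\Delta^2},
 \qquad\delta^2=k_0\eps^2 .
\end{equation}
The region $|t|>\delta$ contributes to $J_g/(\pi k_0)$ and $J_q/(\pi k_0)$, respectively,
\begin{align}
 \int_1^{c_\delta}\der c\Big[\Lambda\Big(c^2-4+\frac2{c+1}\Big)-2c\Big]
 &=-\frac{22}{3}\ell-\frac{64}{9}+\frac{\pi^2}{3},\\
 \int_1^{c_\delta}\der c\left[2c-\Lambda(c^2-1)\right]&=\frac43\ell+\frac{10}{9}.
\end{align}
Expanding Eq.~\eqref{eq:Phi} gives $(a_1,a_2)=(-\frac{10}{3},-4)$ for gluons and
$(\frac13,1)$ for quarks. Adding Eq.~\eqref{eq:disk} we obtain
\begin{equation}
 J_g=\pi k_0\Big[\frac{11}{3}\ln\delta^2-\frac{67}{9}+\frac{\pi^2}{3}\Big],\qquad
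 J_q=\pi k_0\Big[-\frac23\ln\delta^2+\frac{13}{9}\Big],
\end{equation}
which is Eq.~\eqref{eq:J}.

For $I(W')$ we use $\zeta_w=e^{t+i\phi}$ as the variable. Now
$\der^2z/Z^2=\der^2\zeta_w/|1-\zeta_w|^2$ and $\delta=\eps/|W'|$. Inserting
Eqs.~\eqref{eq:dictionary} and \eqref{eq:rotation} in Eq.~\eqref{eq:d} gives
\begin{equation}
 I=-\frac18\int\der t\,\der\phi\,\frac{\sinh t+i\sin\phi}{\Delta^2}
 \left[e^{-i\phi}\ln(1+e^{2t})-e^{i\phi}\ln2\right].
\end{equation}
The terms that are odd in $t$ or $\phi$ drop out, and
\begin{equation}
 I=-\frac18\int\der t\,\der\phi\,
 \frac{t\sinh t\cos\phi+(2\ln2+\ln\cosh t)\sin^2\phi}{\Delta^2}.
\end{equation}
The integrands $t\sinh t\cos\phi/\Delta^2$ and $\sin^2\phi/\Delta^2$ give $4\pi(\ell+1)$ and $4\pi\ell$
from $|t|>\delta$, and they have $(a_1,a_2)=(4,0)$ and $(0,4)$. With Eq.~\eqref{eq:disk} each of
them integrates to $2\pi(1-\ln\delta^2)$. The remaining term is finite. With $v=e^{-2t}$ it is
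\begin{equation}
 4\pi\int_0^\infty\der t\,(c-1)\ln\cosh t
 =4\pi\int_0^1\frac{\der v}{1-v}\ln\frac{1+v}{2\sqrt v}
 =4\pi\Big[\frac{\pi^2}{12}-\mathrm{Li}_2\Big(\frac12\Big)\Big]=2\pi\ln^22 .
\end{equation}
The sum of the three terms is Eq.~\eqref{eq:I}.

\chapter{The dipole amplitude}
\label{ch:dipole}

\section{Positivity}

The fields $\A$ and $\tilde\A$ are Hermitian and traceless, and the noises have positive
weights. The solution of the Langevin equation is therefore a probability distribution
of SU($\nc$) matrices, on any lattice and for any value of the coupling and the rapidity.
With $\|M\|^2=\tr MM^\dagger$, the dipole amplitude is
\begin{equation}
 N(x,y)=1-\frac1{\nc}\re\langle\tr V_xV_y^\dagger\rangle
 =\frac1{2\nc}\left\langle\|V_x-V_y\|^2\right\rangle .
\end{equation}
It follows that $N(x,x)=0$, that $0\le N\le2$, and that $\sqrt N$ satisfies the triangle
inequality. Similarly,
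\begin{equation}
 \int_{x,y}e^{-ik\cdot(x-y)}\langle\tr V_xV_y^\dagger\rangle
 =\Big\langle\Big\|\int_xe^{-ik\cdot x}V_x\Big\|^2\Big\rangle\ge0 ,
\end{equation}
so the dipole gluon distribution is non-negative. The same holds for the variance of any
scattering amplitude, which gives the incoherent diffractive cross section.

By (A) and (B) this dipole obeys the NLO BK equation with its finite-$\nc$ corrections, in
the rapidity scheme that was used in Refs.~\cite{Thesis,LM15}. The negative amplitudes found
there are thus not forced by NLO accuracy. The higher order terms generated by
Eq.~\eqref{eq:main} are enough to exclude them, whenever the initial condition comes from a
distribution of Wilson lines. The quadrupole needed for dihadron correlations is obtained
from the same ensemble at the same accuracy, without the Gaussian approximation.

\section{Relation to earlier positivity results}

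There is no conflict with Refs.~\cite{ABLS,Pry}, which concern evolution generated by a
kernel that is local in rapidity. The positivity condition of Ref.~\cite{ABLS} applies to the
kernel of $q_x\circ q_y$ taken alone. In Eq.~\eqref{eq:k1hat} the only part of the $\beta$ term
that cannot be absorbed into the emission kernel is $k_0\ln k_0$. In our equation it is not
a part of the one gluon noise. It is the integral~\eqref{eq:J} of the two parton terms, and it
appears only when these are split into the color structures of Eq.~\eqref{eq:GNLO}.

The memory term also has a simple physical interpretation. Let us write
$\theta_w=k^+W^2/(k^+W^2+k'^+W'^2)$, where $k'^+/k^+=e^\tau$. This weight is close to one when the
softer gluon has the longer lifetime. On the other hand, Eqs.~\eqref{eq:comm}, \eqref{eq:dQ} and
\eqref{eq:Sigma} show that the full Lie bracket of $Q_A$ and $Q_B$ is $-\int_wT_{ij}F_w^{ab}$, up to
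single emission operators and global rotations. In this region the memory term thus turns
$Q_AQ_B$ into $Q_BQ_A$, and the emissions become ordered by their lifetimes. Time ordering is
also the basis of the collinear resummations of Refs.~\cite{Beuf,IMMST,HI}. Unlike in
Ref.~\cite{HI}, the Wilson lines here do not depend on the size of the projectile.

\chapter{Conclusions and outlook}
\label{ch:outlook}

We have shown that JIMWLK evolution can be written as a Langevin equation at complete next
to leading order accuracy. Equation~\eqref{eq:main} has the same left and right rotations as the
running coupling equation of Refs.~\cite{Thesis,LM12}, but it reproduces the whole NLO
Hamiltonian on color singlets. This includes the terms with three derivatives, the two gluon and
quark pair kernels, and the running coupling terms. No change of scheme is involved, so the impact
factors are those of the standard NLO equation. The dipole amplitude and the dipole gluon
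distribution stay non-negative by construction.

The limits of the result should be kept in mind. The error estimate (A) is proved at fixed lattice
and cutoff, and the identity (B) concerns the generator at order $\as^2$. We have not shown that the
remainder is uniform in the cutoffs, and the terms of order $\as^3$ are expected to contain logarithms
of them. We have also not shown that these terms reproduce the known towers of collinear logarithms.
Finally, positivity of the Wilson line distribution does not by itself make cross sections with NLO
impact factors positive.

No numerical solution is presented here. The new terms require a double transverse sum and storing the
noise over the range of the memory, so the equation is more expensive than the leading order one.
Solving it is the natural next step. It would give the dipole, the quadrupole and the event-by-event
fluctuations of the target from a single calculation at next to leading logarithmic accuracy.

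\end{document}
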